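\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\pp{\mathbb{P}}
\def\cc{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\TT{\mathbb{T}}
\def\tC{\tilde{C}}
\def\sing{\mathrm{Sing}\,}
\def\sym{\mathrm{Sym}}
\def\pic{\mathrm{Pic}}
\def\Hom{\mathrm{Hom}}
\def\ra{\rightarrow}
\def\lra{\longrightarrow}

\begin{document}

\title{Second order theta functions vanishing on the Prym curve and on its sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

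\begin{abstract}
Izadi and Pauly showed that the Prym curve of an \'etale double cover $\tC\ra C$ is cut out by second order theta divisors when $C$ is non-hyperelliptic of genus $g\geq 6$. We compute the base scheme of these divisors for every curve $C$ of genus $g\geq 2$. The theorem of Izadi and Pauly remains true in genus $5$, and the only non-hyperelliptic exceptions are certain covers of genus $4$. We extend the result to Beauville's singular covers with indecomposable Prym variety. For a general cover of genus $g\geq\binom{d+2}{2}+2$, we also show that the sum of $d$ copies of the Prym curve is cut out by second order theta divisors.
\end{abstract}

\begin{center}
{\Large \sc Introduction}
\end{center}

Consider a smooth complex curve $C$ of genus $g\geq 2$ and a connected \'etale double cover $\pi:\tC\ra C$, with involution $\sigma$ and associated point of order two $\alpha\in JC$. The kernel of the norm map $Nm$ consists of the Prym variety $P$ and a second component $P'$. Each of them carries a canonical linear system of second order theta divisors. The Prym curve is the image $Z$ of
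$$ i:\tC\lra P',\qquad c\longmapsto\cO_{\tC}(\sigma c-c). $$
We write $\Gamma_{\tC}$ for the space of second order theta functions which vanish on $Z$. Donagi (\cite{donagi} Lemma 4.8) showed that, for a Wirtinger cover, $Z$ is the base scheme of $\pp\Gamma_{\tC}$ away from its double points. Izadi and Pauly (\cite{ip} Theorem 1) proved that $Z$ is the base scheme when $C$ is non-hyperelliptic and $g\geq 6$. Their argument also applies to curves of genus $5$ which are not bi-elliptic. The bi-elliptic ones are left open in the remark closing their Section 2. We remove all the hypotheses (Sections 2 to 4).

\begin{thmi}\label{thm1}
Let $B$ be the base scheme of $\pp\Gamma_{\tC}$.
\begin{enumerate}
\item If $C$ is non-hyperelliptic, then $B=Z$, except in the following case.
\item Suppose $C$ is non-hyperelliptic of genus $4$ and has a theta-characteristic $\kappa$ with $h^0(\kappa)=2$ and $h^0(\kappa\otimes\alpha)=0$. Then $B$ is the disjoint union of $Z$ and two reduced points. These are the points $\pi^*\kappa\otimes\lambda^{-1}$, where $Nm(\lambda)=\omega_C$ and $h^0(\lambda)=3$.
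\item Suppose $C$ is hyperelliptic, so that $\tC=C_1\times_{\pp^1}C_2$ for double covers $C_j\ra\pp^1$ with disjoint branch loci and genera $g_1\leq g_2$. If $g_1=0$, the ideal of $B$ is $I_Z^2$. If $g_1\geq1$, then $B$ is $Z$ with an embedded point of length $g_j-1$ at each point above a ramification point of $C_j\ra\pp^1$, for $j=1,2$.
\end{enumerate}
\end{thmi}

Here the length of an embedded point is the length of $I_Z/I_B$ at that point. Parts 1 and 2 come from a statement about the possibly singular and reducible covers introduced by Beauville \cite{beau}, whose definition is recalled in Section 1.

\begin{thmi}\label{thm2}
Let $\tC\ra C$ be a Beauville cover of genus $g\geq 3$ whose Prym variety is indecomposable.
\begin{enumerate}
\item If $i$ is an embedding, the base scheme of $\pp\Gamma_{\tC}$ equals $Z$ away from the nodes of $Z$, with one exception: when $g=4$ and $P$ is a hyperelliptic Jacobian, it may contain two more reduced points.
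\item Otherwise $P$ is a hyperelliptic Jacobian, $Z$ is an Abel-Jacobi curve, and the ideal of the base scheme is $I_Z^2$.
\end{enumerate}
\end{thmi}

The proof uses the scheme $V$ of translates of the theta divisor $\Xi$ which contain $Z$. For smooth non-hyperelliptic $C$, Lahoz and Naranjo \cite{ln}, building on \cite{clv}, recovered $Z$ from $V$ by a Fourier-Mukai computation. We extend their computation to Beauville covers. We then observe that a base point $\mu$ gives a divisor $\Xi_\mu+\Xi_{-\mu}$ which contains $V$ \emph{doubly}. Unless $\Xi$ is singular in codimension $3$, each of its two components must then contain $V$, whether or not $V$ is irreducible.

\bigskip
The Prym curve is the first of the varieties
$$\Sigma_d=Z+\dots+Z\qquad(d\text{ terms}),$$
which lie in $P$ for $d$ even and in $P'$ for $d$ odd. We put $\Sigma_0=\{0\}$ and $\Sigma_{-1}=\emptyset$. Let $\Gamma_{\Sigma_d}$ be the space of second order theta functions vanishing on $\Sigma_d$, and put
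$$V_m=\{\lambda\in Nm^{-1}(\omega_C)\ |\ h^0(\lambda)\geq m,\ h^0(\lambda)\equiv m \bmod 2\}.$$
For $\lambda\in V_{d+2}$, the translate $\Xi_\lambda$ of the theta divisor contains $\Sigma_d$. Welters \cite{welt3} proved that, for $d=2$ and a general cover with $g\geq17$, the intersection of these translates is $\Sigma_2$ up to curves and points. Debarre \cite{deb1} obtained equality for covers of general tetragonal curves of high genus. Following the method used for Jacobians in \cite{welt2}, Izadi \cite{izadi} deduced from Welters' result that $\Sigma_2$ is, up to curves and points, an intersection of second order theta divisors. We treat every $d$ (Sections 5 and 6).

\begin{thmi}\label{thm3}
Let $d\geq1$ and let $\tC\ra C$ be a general \'etale double cover of genus $g$.
\begin{enumerate}
\item If $g\geq\binom{d+2}{2}+1$, then $\bigcap_{\lambda\in V_{d+2}}\Xi_\lambda=\Sigma_d$.
\item If $g\geq\binom{d+2}{2}+2$, then the base locus of $\pp\Gamma_{\Sigma_d}$ is $\Sigma_d$.
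\end{enumerate}
Both equalities hold set-theoretically everywhere, and scheme-theoretically outside $\Sigma_{d-2}$.
\end{thmi}

Part 1 covers the whole range in which $V_{d+2}$ is not empty. We do not claim that the bound in part 2 is optimal. The main tool is a vanishing theorem of Le Potier type on a desingularization of $V_d$.

\section{Preliminaries and notation}

A \emph{Beauville cover} is the quotient map $\pi:\tC\ra C$ of a connected nodal curve by an involution $\sigma$ whose fixed points are exactly the nodes, and which preserves both branches at each node. We assume that $C$ is stable, of arithmetic genus $g$. \'Etale covers of smooth curves are included. We put $p=g-1$ and $\omega=\omega_C$.

The following facts are in \cite{mum2} and \cite{beau} \S3. We have $\pi^*\omega=\omega_{\tC}$ and
$$Nm^{-1}(\cO)=P\cup P',\qquad Nm^{-1}(\omega)=P_{even}\cup P_{odd},$$
where $P$ is an abelian variety of dimension $p$ and the subscript gives the parity of $h^0$. The Riemann theta divisor of $\tC$ cuts $2\Xi$ on $P_{even}$, and $\Xi=\{h^0>0\}$ is a principal polarization.

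The map $i$ extends to the nodes. Indeed, near a point $(n,n)\in\tC\times\tC$ with local equations $xy=x'y'=0$, the function $(x+x'+y+y')/(x-x'-y+y')$ makes the difference of the graph of $\sigma$ and the diagonal a Cartier divisor. Setting $x'=y'=0$, we see that $i(n)$ becomes trivial on the normalization of $\tC$ at $n$.

We write tensor products in these four varieties additively. We choose $\sigma$-invariant origins in $P'$ and $P_{odd}$ and take their sum as the origin of $P_{even}$. This identifies all four with $P$, so that $\sigma^*$ becomes $-1$, and $\Xi$ and $Z$ are symmetric. Let $\theta$ be a theta function defining $\Xi$. We put
$$\theta_a(b)=\theta(a+b),\qquad \Xi_a=\{\theta_a=0\},\qquad \cL=\cO(2\Xi).$$
The second order theta functions are the sections of $\cL$, and they are all even. Among them are the products $\theta_a\theta_{-a}$ and, differentiating with respect to $a$, the functions
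\begin{equation}\label{wronsk}
W_v(a)=\theta_a\,\partial_v\theta_{-a}-\theta_{-a}\,\partial_v\theta_a\qquad(v\in T_0P).
\end{equation}
Riemann's addition formula reads $\theta(a+b)\theta(b-a)=\sum s_j(a)s_j(b)$ for a suitable basis $(s_j)$ of $H^0(\cL)$. So the products $\theta_a\theta_{-a}$ span $H^0(\cL)$, and
\begin{equation}\label{wirt}
\mu\text{ is a base point of }\pp\Gamma_{\tC}\iff\theta_\mu\theta_{-\mu}\in\langle\,\theta_z\theta_{-z}\ |\ z\in Z\,\rangle .
\end{equation}

Let $\lambda\in Nm^{-1}(\omega)$ and let $c$ be a smooth point of $\tC$. Mumford's parity trick \cite{mum1} states that
\begin{equation}\label{parity}
\begin{array}{l}
\text{one of the spaces $H^0(\lambda)$, $H^0(\lambda+i(c))$ equals $H^0(\lambda(-c))$,}\\
\text{and the other contains it as a hyperplane.}
\end{array}
\end{equation}
The usual proof applies to Beauville covers. By Riemann-Roch, $H^0(\lambda(-c))$ is a hyperplane in $H^0(\lambda(\sigma c))$. For $s$ in the latter space, the invariant form $s\,\sigma^*s$ has no residue at $c$, so $s$ is a section of $\lambda$ or of $\lambda+i(c)$.

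Let $q_1,q_2,\mathrm{m}:P\times P\ra P$ be the projections and the addition. By \cite{mukai},
$$\Psi(\cF)=Rq_{2*}(q_1^*\cF\otimes \mathrm{m}^*\cO(\Xi))$$
is an autoequivalence of the derived category of $P$. The kernel of its inverse is $\mathrm{m}^*\cO(-\Xi)[p]$. We have $\Psi(\cO)=\cO$ and, by the addition formula, $\Psi(\cL^{-1})=\cL[-p]$.

The next lemma is well known for smooth curves (see \cite{ip}, \cite{clv}).

\begin{lem}\label{lemrestr}
For $\lambda\in P_{odd}$ we have $i^*\cO(\Xi_\lambda)\cong\lambda$. In particular $i$ is finite, $\deg i^*\Xi=2p$, and $Z-Z$ generates $P$. Moreover $i^*\cL\cong\omega_{\tC}$, and $i^*H^0(\cL)$ is the $g$-dimensional space $\pi^*H^0(\omega)$ of invariant forms.
\end{lem}

\begin{proof}
Let $\lambda$ be general. By Kleiman's transversality theorem, $\Xi_\lambda$ avoids the images of the nodes and $D=i^*\Xi_\lambda$ is a reduced divisor. By \eqref{parity}, $H^0(\lambda)$ is spanned by one section $s$, whose zeros on the smooth locus are the points of $D$. If $s$ vanished at a node $n$, it would also be a section of $\lambda+i(n)$, which is excluded.

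The rational map $P_{odd}\dashrightarrow|\omega|$ sending $\lambda$ to $Nm(\mathrm{div}\,s)$ is generically finite, hence dominant. The series $|\omega|$ has no base point, because $C$ has no separating node (a double cover has an even number of branch points). By Bertini's theorem $\mathrm{div}\,s$ is reduced, so it equals $D$. This proves the first assertion for general $\lambda$, and hence for all $\lambda$.

It follows that $i^*\cL\cong\omega_{\tC}$ is ample, so $i$ is finite. It also follows that $i^*$ is injective on $\pic^0(P)$, so $Z-Z$ generates $P$. Finally, the divisor of $i^*(\theta_\lambda\theta_{-\lambda})$ is $\pi^*Nm(D)$, and $Nm(D)$ is general in $|\omega|$.
\end{proof}

For a smooth curve $X$ of genus $h$, let $W_k\subset\pic^k(X)$ be the locus of effective classes. We will use the classical equality
\begin{equation}\label{wk}
\{a\ |\ a+W_k\subset W_{h-1}\}=W_{h-1-k}\qquad(0\leq k\leq h-1).
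\end{equation}

\begin{lem}\label{lemhyp}
Let $X$ be a smooth double cover of $\pp^1$ of genus $h\geq1$, with involution $\iota$. Embed $X$ in its Jacobian $(J,\Theta)$ by an Abel-Jacobi map such that $-1$ induces $\iota$. Then $|2\Theta|$ cuts on $X$ the complete series $|hg^1_2|$, and the sections of $\cO(2\Theta)$ vanishing on $X$ generate $I_X^2(2\Theta)$.
\end{lem}

\begin{proof}
For general $a$, the divisor $\Theta_a+\Theta_{-a}$ cuts $D+\iota D$ on $X$, where $D$ is a general effective divisor of degree $h$. This proves the first assertion, and shows that $\cO_X(2\Theta)$ has no odd section. If $s\in H^0(2\Theta)$ vanishes on $X$, then $\partial_vs|_X$ is an odd section, hence is zero. So $s$ is a section of $I_X^2(2\Theta)$.

For the converse we may assume $h\geq2$. By \eqref{wk}, the translates $\Theta_a$ containing $X$ are parametrized by the irreducible variety $W_{h-2}$, and their intersection is $X$. So the corresponding products $\theta_a\theta_{-a}$ have no common zero outside $X=-X$. Fix $x\in X$, and let $a$ correspond to a general $E\in W_{h-2}$. Both $d\theta_a(x)$ and $d\theta_{-a}(x)$ are $1$-forms on $X$ with divisor $E+x+\iota(E+x)$. The leading term of $\theta_a\theta_{-a}$ at $x$ is therefore the square of a general conormal vector to $X$. Such squares span the fibre of $I_X^2$ at $x$, and we conclude by Nakayama's lemma.
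\end{proof}

\section{The base locus of $\pp\Gamma_{\tC}$}

In this section and the next, $\pi$ is a Beauville cover, $p\geq2$, and $(P,\Xi)$ is indecomposable. Then $\Xi$ is irreducible, and $\sing\Xi$ has codimension at least $3$ in $P$ by \cite{el}. By \cite{hj} Theorem 1.1, the codimension equals $3$ only if $(P,\Xi)$ is the Jacobian of a smooth hyperelliptic curve. In that case
$$(\Xi,\sing\Xi)\cong(W_{p-1},\ g^1_2+W_{p-3}).$$
For smooth $C$ these facts are contained in Mumford's theorem recalled in Section 4, so Theorem \ref{thm1} does not depend on \cite{hj}.

Let $\cN$ be the pull-back of $\mathrm{m}^*\cO(\Xi)$ to $\tC\times P_{odd}$. It is a Poincar\'e bundle by Lemma \ref{lemrestr}. Its derived direct image $\FF=\Psi(i_*\cO_{\tC})$ is represented by a complex $F^0\ra F^1$ of vector bundles of equal ranks. The function $\theta$ gives a morphism $\tau:\cO\ra\FF$, that is, a section of $F^0$ killed by the differential. Let $V\subset P_{odd}$ be the zero scheme of this section. As a set,
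$$V=\{\lambda\ |\ Z\subset\Xi_\lambda\},$$
and $h^0(\lambda)=1$ for $\lambda\notin V$ by \eqref{parity}. For $z=i(c)$, evaluation at $c$ is locally a linear form on $F^0$ which sends $\tau$ to $\theta_z$. Hence
\begin{equation}\label{vanishV}
\theta_z\text{ vanishes on the scheme $V$ for all }z\in Z.
\end{equation}

\begin{lem}\label{lemdim}
If $V$ has a component of dimension at least $p-2$, then $P$ is a hyperelliptic Jacobian, $Z$ is an Abel-Jacobi curve as in Lemma \ref{lemhyp}, and $i$ is not an embedding.
\end{lem}

\begin{proof}
Let $Y\subset V$ be irreducible of dimension $p-2$. Since $Z$ is connected and $Z-Z$ generates $P$, there is a component $Z_1$ of $Z$ such that $Y$ is not invariant under $Z_1-Z_1$. Then $Z_1+Y=\Xi$. Schreieder \cite{sch} proved that, if an irreducible theta divisor is the sum of a curve and a subvariety of codimension two, then the abelian variety is a Jacobian and the summands are identified with $W_1$ and $W_{p-2}$. As $Z+Y\subset\Xi$, formula \eqref{wk} gives $Z=Z_1$. This curve is symmetric, hence hyperelliptic. Its degree is $p$, whereas $\deg i^*\Xi=2p$.
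\end{proof}

From here to the end of Section 3 we assume that $V$ has codimension at least $3$. For smooth curves, the following proposition is essentially in \cite{ln}.

\begin{prop}\label{propfm}
The map $i$ is an embedding, the scheme $V$ is Cohen-Macaulay of pure codimension $3$, and
$$\Psi(I_Z)\cong I_V\otimes\cL\,[-2].$$
If $p\geq3$ and $\theta_z$ vanishes on $V$, then $z\in Z$. If $p=3$, then $V$ has length $2$.
\end{prop}

\begin{proof}
By the see-saw theorem, $\cN\otimes\sigma^*\cN\cong\omega_{\tC}\boxtimes\cL$. Relative duality then gives $\FF[1]\cong\FF^\vee\otimes\cL$. So the transpose of $\tau$ defines a map $F^1\ra\cL$ with image $I_V\otimes\cL$, and we get a complex
$$0\lra\cO\lra F^0\lra F^1\lra\cL\lra0 .$$
It is exact outside $V$, since $h^0(\lambda)=1$ there. By the acyclicity lemma of Peskine and Szpiro, it is a resolution of $\cL|_V$. In particular $V$ is Cohen-Macaulay of pure codimension $3$.

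Let $\cJ$ be the complex $\cO_{P'}\ra i_*\cO_{\tC}$ in degrees $0$ and $1$. We have shown that $\Psi(\cJ)\cong I_V\otimes\cL[-2]$. Applying $\Psi^{-1}$, we find that the derived fibre of $\cJ$ at $-z$ is
$$R\Gamma(I_V(\Xi_z))[p-2].$$
Now $H^{p-1}(I_V(\Xi_z))=0$ for all $z$, because $\dim V\leq p-3$. So $\cO_{P'}\ra i_*\cO_{\tC}$ is surjective. Thus $i$ is an embedding and $\cJ=I_Z$.

For $z\notin Z$ the derived fibre is $\cc$. So the only cohomology of $I_V(\Xi_z)$ is then $h^{p-2}=1$. This gives the last two assertions.
\end{proof}

The scheme $V$ need not be reduced, but the following is enough for our purpose.

\begin{lem}\label{lemcurv}
Let $Y$ be an irreducible component of $V$, and let $R$ be the local ring of $P_{odd}$ at its generic point. There are regular parameters $x,y,w$ of $R$ and an integer $k\geq1$ such that $I_VR=(x,y,w^k)$.
\end{lem}

\begin{proof}
By \eqref{vanishV}, it suffices to find $z,z'\in Z$ such that $d\theta_z$ and $d\theta_{z'}$ are independent at some point of $Y$. Indeed, $R/(\theta_z,\theta_{z'})$ is then a discrete valuation ring.

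Suppose there are none, and let $\lambda\in Y$. All the forms $d\theta(\lambda+z)$, $z\in Z$, are multiples of a single non-zero constant $1$-form $\ell$. Since $\lambda+Z\subset\Xi$, the form $\ell$ restricts to zero on each component $Z_j$ of $Z$ for which $\lambda+Z_j\not\subset\sing\Xi$. It cannot restrict to zero on all components, because $Z$ is connected and $Z-Z$ generates $P$. As $Y$ is irreducible, we get $Y+Z_j\subset\sing\Xi$ for some $j$. So $P$ is a hyperelliptic Jacobian and $W_{p-3}$ is invariant under $Z_j-Z_j$. This is impossible, since $W_{p-3}+W_2$ is a theta divisor.
\end{proof}

\begin{prop}\label{propset}
Suppose $p\geq3$, and let $\mu\notin Z$ be a base point of $\pp\Gamma_{\tC}$. Then $p=3$, and there is $\lambda\in V$ such that $\lambda+\mu$ or $\lambda-\mu$ is a singular point of $\Xi$.
\end{prop}

\begin{proof}
By \eqref{wirt} and \eqref{vanishV}, the product $\theta_\mu\theta_{-\mu}$ is a section of $I_V^2\otimes\cL$. By Proposition \ref{propfm}, $\theta_\mu$ does not vanish on $V$. Since $V$ has no embedded component, $\theta_\mu\notin I_VR$ for some component $Y$, in the notation of Lemma \ref{lemcurv}.

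Let $\nu$ be the monomial valuation of $R$ with $\nu(x)=\nu(y)=k$ and $\nu(w)=1$. Then $I_VR=\{\nu\geq k\}$. From $\nu(\theta_\mu)<k$ and $\nu(\theta_\mu\theta_{-\mu})\geq2k$ we get $\nu(\theta_{-\mu})>k$. So $\theta_{-\mu}$ lies in the square of the maximal ideal, that is,
$$Y-\mu\subset\sing\Xi .$$
Therefore $P$ is the Jacobian of a hyperelliptic curve $X$, and $Y-\mu=\sing\Xi$.

It remains to show that $p=3$. Since $Y+Z\subset\Xi$, formula \eqref{wk} gives $Z+\mu\subset W_2-g^1_2$. The curve $Z+\mu$ misses the origin. So it lifts to a curve $Z'$ in the symmetric square of $X$ which is disjoint from the rational curve $|g^1_2|$. This rational curve has class $\Xi-(p-1)X_o$, where $X_o=o+X$ for a point $o\in X$ (\cite{acgh} Chapter VIII, Lemma 3.2). Hence
$$2p=\Xi\cdot Z'=(p-1)\,X_o\cdot Z'.$$
Thus $p-1$ divides $2$.
\end{proof}

\begin{prop}\label{propfour}
Suppose $p=3$ and $\Xi$ has a singular point $e$. Outside $Z$, the base scheme of $\pp\Gamma_{\tC}$ is either empty or consists of two reduced points, namely $e-\lambda$ for $\lambda\in V$. If $\tC$ is smooth, the second case holds.
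\end{prop}

\begin{proof}
The point $e=-e$ is the only singular point of $\Xi$, and it is an ordinary double point. The condition $\theta_z|_V=0$ consists of two equations in $z$. They are $\theta_\lambda=\theta_{\lambda'}=0$ if $V=\{\lambda,\lambda'\}$, and $\theta_\lambda=\partial_v\theta_\lambda=0$ if $V$ is a tangent vector $v$ at $\lambda$. They define a complete intersection with support $Z$ and of degree $\Xi^3=6=\Xi\cdot Z$, which is therefore equal to $Z$. So $Z$ is a Cartier divisor on $\Xi_\lambda$. If it contains $e-\lambda$, it is singular there.

If $V$ is not reduced, then $e-\lambda$ satisfies both equations. So $\tC$ is singular, and by Proposition \ref{propset} there is no base point outside $Z$.

If $V$ is reduced, adjunction and Lemma \ref{lemrestr} give $\lambda\otimes\lambda'\cong\omega_{\tC}$, that is, $\lambda'=-\lambda$. The sections $\theta_\lambda\theta_{-\lambda}$ and $W_v(\lambda)$ belong to $\Gamma_{\tC}$. For $v\neq0$, the restriction of $W_v(\lambda)$ to $\Xi_\lambda$ is $-\theta_{-\lambda}\partial_v\theta_\lambda\neq0$. So these sections span a space of dimension $4$, which is all of $\Gamma_{\tC}$ by Lemma \ref{lemrestr}. Where $\theta_{-\lambda}\neq0$, the base ideal is thus generated by $\theta_\lambda$ and its first derivatives, and it defines the reduced point $e-\lambda$. The same holds with $\lambda$ and $-\lambda$ exchanged. The points $e-\lambda$ and $e+\lambda$ are distinct and opposite, so either both or neither lie on $Z$. Neither does if $Z$ is smooth.
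\end{proof}

\section{The scheme-theoretical base locus of $\pp\Gamma_{\tC}$}

\begin{prop}\label{proptan}
For every smooth point $c\in\tC$, the base scheme of $\pp\Gamma_{\tC}$ equals $Z$ in a neighbourhood of $i(c)$.
\end{prop}

\begin{proof}
We apply $\Psi$ to morphisms from $\cL^{-1}$ to shifts of $I_Z$. Proposition \ref{propfm} gives isomorphisms
$$H^j(I_Z\otimes\cL)\cong H^{j+p-2}(I_V).$$
They are compatible with cup product by $H^1(\cO)$, through the linear automorphism $\xi\mapsto\xi'$ of $H^1(\cO)$ defined by $\Psi:\mathrm{Ext}^1(\cL^{-1},\cL^{-1})\ra\mathrm{Ext}^1(\cL,\cL)$.

Since $\dim V\leq p-3$, the map $H^j(I_V)\ra H^j(\cO)=\Lambda^jH^1(\cO)$ is surjective for $j=p-2$ and bijective for $j=p-1$. So the subspace $\xi\cup\Gamma_{\tC}$ of $H^1(I_Z\otimes\cL)$ corresponds to
$$\xi'\wedge\Lambda^{p-2}H^1(\cO)\subset\Lambda^{p-1}H^1(\cO).$$
For $\xi\neq0$ it therefore has dimension $p-1$, and it determines the line $\cc\xi$.

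Let $g_{ab}$ be transition functions for $\cL$. Sending $v$ to the class $\xi_v$ of the cocycle $\partial_v\log g_{ab}$ gives an isomorphism $T_0P\cong H^1(\cO)$. For $s\in\Gamma_{\tC}$, differentiating $s_a=g_{ab}s_b$ shows that $\partial_vs|_Z$ is a section of $\cL|_Z=\omega_{\tC}$. It also shows that its image under the coboundary
$$\delta:H^0(\cL|_Z)\lra H^1(I_Z\otimes\cL)$$
is $\pm\xi_v\cup s$. As $s$ is even, $\partial_vs|_Z$ is an anti-invariant form by Lemma \ref{lemrestr}. The space of anti-invariant forms has dimension $p$. These forms do not all vanish at $c$, because $i$ is an immersion. So those which do vanish at $c$ form a subspace $H_c$ of dimension $p-1$.

Now let $v\neq0$ be tangent to the base scheme at $i(c)$. Then $\partial_vs|_Z\in H_c$ for all $s\in\Gamma_{\tC}$. Comparing dimensions, we get $\xi_v\cup\Gamma_{\tC}=\delta(H_c)$. This determines $v$ up to a scalar. So the base scheme contains $Z$ and has a one-dimensional tangent space at $i(c)$.
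\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}]
By Lemma \ref{lemdim} and Proposition \ref{propfm}, $i$ is an embedding exactly when $V$ has codimension at least $3$. Part 2 follows from Lemmas \ref{lemdim} and \ref{lemhyp}. For $p\geq3$, part 1 follows from Propositions \ref{propset}, \ref{propfour} and \ref{proptan}. For $p=2$, Lemma \ref{lemrestr} shows that $\pp\Gamma_{\tC}$ consists of one divisor. It has the same degree as $Z$, so it equals $Z$.
\end{proof}

\begin{rem}
For $g\geq4$ the nodes must be excluded. They are fixed by $-1$, so every element of $\Gamma_{\tC}$ vanishes doubly at them, and they are embedded points of the base scheme.
\end{rem}

\section{Proof of theorem 1}

From now on $C$ is smooth. We use the following results of Mumford (\cite{mum2} \S7). If $C$ is non-hyperelliptic, then $\sing\Xi$ is empty or has codimension at least $4$ in $P$, except in the situation of part 2 of Theorem \ref{thm1}. In that situation $P$ is a hyperelliptic Jacobian and $\sing\Xi=\{\pi^*\kappa\}$. If $C$ is hyperelliptic, then $\tC=C_1\times_{\pp^1}C_2$ as in part 3, and the projections $\pi_j:\tC\ra C_j$ give an isomorphism of principally polarized abelian varieties
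$$\pi_1^*+\pi_2^*:JC_1\times JC_2\lra P .$$

\subsection{Non-hyperelliptic curves}

Here $P$ is indecomposable and $i$ is an embedding (\cite{bl} Corollary 12.5.6). Part 1 follows from Theorem \ref{thm2}. Part 2 follows from Propositions \ref{propfour} and \ref{proptan}, since by \eqref{parity} and Clifford's theorem the points of $V$ are the $\lambda$ with $h^0(\lambda)=3$.

\subsection{Hyperelliptic curves}

The divisor $\pi_1^*\pi_1(c)+\pi_2^*\pi_2(c)$ is the sum of $c-\sigma c$ and a fibre of $\tC\ra\pp^1$. Hence $Z$ is the image of $C_1\times_{\pp^1}C_2$ in $JC_1\times JC_2$, where each $C_j$ of positive genus is embedded as in Lemma \ref{lemhyp}. If $g_1=0$, that lemma gives the result.

Suppose $g_1\geq1$. Let $K_j$ be the map defined on $JC_j$ by the second order theta functions. It induces an embedding of $JC_j/\pm1$ (\cite{bl} Theorem 4.8.1). By Lemma \ref{lemhyp}, it maps $C_j$ onto a rational normal curve $R_j=\pp^1$ of degree $g_j$.

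The map defined by $\cL$ is $K_1\times K_2$ followed by the Segre embedding, and the base scheme $B$ is the inverse image of the linear span of the image of $Z$. This image is the diagonal of $R_1\times R_2$. Its span is the space of Hankel matrices of size $(g_1+1)\times(g_2+1)$. The $2\times2$ minors of a Hankel matrix generate the ideal of the rational normal curve, so the span meets the Segre variety scheme-theoretically in that diagonal. Therefore
$$B=B_1\times_{\pp^1}B_2,\qquad\text{where }B_j=K_j^{-1}(R_j).$$

Away from the fixed points of $-1$ the quotient map is \'etale, so $B_j=C_j$ there. The fixed points on $C_j$ are its ramification points. At such a point choose odd local coordinates $x_1,\dots,x_{g_j}$ with $I_{C_j}=(x_2,\dots,x_{g_j})$. The ideal of $B_j$ is generated by the even elements of $I_{C_j}$, so it is $(x_1,\dots,x_{g_j})I_{C_j}$. This gives an embedded point of length $g_j-1$. The two branch loci are disjoint, so above this point of $\pp^1$ the other factor of the fibre product is \'etale. Part 3 follows. \qed

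\section{Vanishing theorems on Brill-Noether loci}

In the rest of the paper we assume the following two properties. They hold for a general cover, by \cite{welt1} and \cite{af} respectively.
\begin{description}
\item[(G1)] For all $\lambda\in Nm^{-1}(\omega)$, the map
$$\beta_\lambda:\Lambda^2H^0(\lambda)\lra H^0(\omega\otimes\alpha)=T^*_0P,\qquad s\wedge t\longmapsto s\,\sigma^*t-t\,\sigma^*s$$
is injective.
\item[(G2)] The gonality of $\tC$ is at least $g$.
\end{description}

Choose a Poincar\'e bundle $\cP$ on $\tC\times Nm^{-1}(\omega)$ whose restrictions $\cP_c$ to $\{c\}\times Nm^{-1}(\omega)$ are algebraically trivial. After twisting by an algebraically trivial bundle, we may assume $\cP\otimes\sigma^*\cP\cong\omega_{\tC}\boxtimes\cO$. Its derived direct image $\EE=[E^0\ra E^1]$ on $Nm^{-1}(\omega)$ then satisfies $\EE^\vee\cong\EE[1]$.

For a bounded complex $\cC$ of coherent sheaves on $P_{even}$ or $P_{odd}$, we write $\cC\succeq r$ if
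$$H^j(\cC\otimes\eta)=0\quad\text{for all $j<r$ and all }\eta\in\pic^0(P).$$
This property is preserved by extensions and direct summands. It is also preserved by tensoring with $\EE$. Indeed, $\cC\otimes\EE\otimes\eta$ has the same cohomology as a complex on $\tC$ whose derived fibres $R\Gamma(\cC\otimes\cP_c\otimes\eta)$ lie in degrees at least $r$. For a complex on a variety mapping to $P_{even}$ or $P_{odd}$, the notation refers to its derived direct image.

Let $G_m$ be the scheme of pairs $(\lambda,S)$, where $\lambda\in Nm^{-1}(\omega)$ has $h^0(\lambda)\equiv m\bmod2$ and $S\subset H^0(\lambda)$ has dimension $m$. Let $u:G_m\ra V_m$ be the projection. We also write $S$ for the tautological bundle, and we put
$$n_m=p-\tbinom m2 .$$

\bigskip\noindent
{\em The local model}
\bigskip

Mumford described $H^0(\lambda)$ as the intersection of two maximal isotropic subspaces of a quadratic space (\cite{mum1}, see \cite{dcp} for families). Adding a hyperbolic plane if necessary, we can locally write one subspace as the graph of a skew-symmetric map on the other, and then split off an invertible block. So near a point $\lambda$, with $A=H^0(\lambda)$, the complex $\EE$ is represented by a skew-symmetric map
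$$M:A\otimes\cO\lra A^*\otimes\cO$$
which vanishes at $\lambda$. The differential of $M$ at $\lambda$ is given by cup product, and it has the same rank as $\beta_\lambda$. By (G1), $M$ is a smooth morphism from a neighbourhood of $\lambda$ to $\Lambda^2A^*$.

Over this neighbourhood, $G_m$ is the pull-back of the variety of pairs $(M,S)$ with $MS=0$. The latter is the total space of $\Lambda^2Q^*$ on the Grassmannian $Gr(m,A)$, where $Q=A/S$. We read off the following facts.
\begin{itemize}
\item $G_m$ is smooth of pure dimension $n_m$, and $u$ is an isomorphism over $V_m\setminus V_{m+2}$.
\item The set $u^{-1}(V_{m+2})$ is the support of the reduced divisor $\Delta$ defined by the pfaffian of $M$ on $Q$.
\item Each component of $\Delta$ contains fibres of $u$ isomorphic to $Gr(m,m+2)$. Along such a fibre $\Delta$ is smooth, and $\cO(\Delta)$ restricts to $\det S$.
\end{itemize}

We need two special cases of Bott's theorem on $Gr(m,A)$ (\cite{wey} Chapter 4). Let $\gamma$ and $\delta$ be non-increasing integral weights, and let $\mathbb S$ denote the Schur functors. Then
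\begin{equation}\label{bott}
\mathbb S_\gamma S^*\otimes\mathbb S_\delta Q^*\text{ has }
\begin{cases}
\text{no higher cohomology}&\text{if }\delta_1\leq\gamma_m,\\
\text{no cohomology}&\text{if }\delta_1=\gamma_m+1.
\end{cases}
\end{equation}

If $S^*$ were ample, the next statement would be the vanishing theorem of Le Potier and Sommese. We follow the usual proof (\cite{laz} \S7.3), with Saito's vanishing theorem in place of Nakano's.

\begin{prop}\label{proplp}
On $G_m$ we have $\Lambda^aS\succeq n_m-m+a$ for $1\leq a\leq m$.
\end{prop}

\begin{proof}
By \eqref{bott}, the bundle $\Lambda^aS\otimes\sym(\Lambda^2Q)$ has no higher cohomology, since $\gamma_m=-1$ and $\delta_1\leq0$. So the local model gives $Ru_*\Lambda^aS=u_*\Lambda^aS$. This sheaf has no non-zero subsheaf supported on $V_{m+2}$.

Let $q:\pp(S)\ra G_m$ be the bundle of lines in $S$, and put $k=m-a$. The sheaf $\Omega^k_{\pp(S)}(-a)$ has a filtration with quotients $q^*\Omega^{k-j}_{G_m}\otimes\Omega^j_q(-a)$, where $0\leq j\leq k$. By Bott's formula on $\pp^{m-1}$, only $j=k$ contributes to the direct image, and
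\begin{equation}\label{lp}
Rq_*\Omega^k_{\pp(S)}(-a)=\Lambda^aS\,[1-m].
\end{equation}

Let $f$ be the map from $\pp(S)$ to the symmetric power $\tC_{2g-2}$ which sends a section to its divisor. It is an embedding over $V_m\setminus V_{m+2}$. The divisor $c+\tC_{2g-3}$ is ample (\cite{acgh} Chapter VII, Proposition 2.2), and its line bundle pulls back to $\cO(1)\otimes\cP_c$. So for $\eta\in\pic^0(P)$ we can write $\cO(-a)\otimes\eta=f^*H^{-1}$ with $H$ ample.

Put $N=\dim\pp(S)=n_m+m-1$. Saito's decomposition theorem, and the compatibility of the graded de Rham complex with direct images (\cite{sai1} 5.3.1 and 2.3.7), give
$$Rf_*\Omega^k_{\pp(S)}[N-k]\cong\cA\oplus\cA'.$$
Here $\cA=\mathrm{gr}^F_{-k}\mathrm{DR}(IC)$ comes from the intersection cohomology Hodge module of the image of $f$, and $\cA'$ is supported over $V_{m+2}$. Saito's vanishing theorem (\cite{sai2} Proposition 2.33) states that $H^j(\cA\otimes H^{-1})=0$ for $j<0$.

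By \eqref{lp}, the derived direct image of $(\cA\oplus\cA')\otimes H^{-1}$ on $\pic^{2g-2}(\tC)$ is
$$(u_*\Lambda^aS\otimes\eta)\,[n_m-m+a].$$
The summand coming from $\cA'$ is supported on $V_{m+2}$, so it is zero by the first paragraph. Hence
$$H^{j+n_m-m+a}(\Lambda^aS\otimes\eta)=H^j(\cA\otimes H^{-1})=0\qquad\text{for }j<0.\qedhere$$
\end{proof}

\begin{prop}\label{proplef}
The cone of $\cO\ra Ru_*\cO_{G_m}$ is $\succeq n_m$.
\end{prop}

\begin{proof}
For $m=1$ the cone is zero, since $u$ is a birational morphism of smooth varieties. We pass from $m$ to $m+1$. Fix $c\in\tC$, and let $Y\subset G_m$ be the zero scheme of the evaluation $S\ra\cP_c$. Put $\lambda'=\lambda+i(c)$. Then $Y$ parametrizes the $m$-dimensional subspaces
$$S\subset H^0(\lambda(-c))=H^0(\lambda'(-\sigma c)).$$

At a given point of $Y$, \eqref{parity} says that this space is a hyperplane $A_0$ in $A=H^0(\lambda)$ or in $A=H^0(\lambda')$. We use the local model at $\lambda$ or $\lambda'$ accordingly. Evaluation is then a nowhere vanishing linear form on $A\otimes\cO$, which we make constant by a change of frame. So $Y$ is locally the pull-back of the total space of $\Lambda^2Q^*$ on $Gr(m,A_0)$. It is therefore smooth of pure dimension $n_m-m=n_{m+1}$, and $S=\ker M\cap A_0$ on a dense open subset. The map $Y\ra V_{m+1}$ sending $(\lambda,S)$ to $\lambda'$ is surjective, and by the last remark it is birational.

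Thus $Y$ and $G_{m+1}$ are two desingularizations of $V_{m+1}$, and their structure sheaves have the same derived direct image. The Koszul complex builds $I_Y$ from the objects $\Lambda^aS\otimes\cP_c^{-a}[a-1]$, where $1\leq a\leq m$. By Proposition \ref{proplp}, the cone $I_Y[1]$ of $\cO_{G_m}\ra\cO_Y$ is $\succeq n_{m+1}$. We conclude by induction.
\end{proof}

In degree zero, the proposition shows that $G_m$ is not empty if $n_m\geq0$, and that it is connected, hence irreducible, if $n_m\geq1$. These facts are known from \cite{ber} and \cite{deb2}. It also shows that $u^*$ is injective on $\pic^0(P)$ if $n_m\geq1$.

On $G_m$, consider the complex
$$\KK=[S\lra u^*E^0\lra u^*E^1]$$
in degrees $-2,-1,0$. Its only cohomology sheaf is in degree $0$ and has rank $m$. The transpose of $S\ra u^*\EE$ identifies the quotient of this sheaf by its torsion with $S^*$. So we have a morphism $\KK\ra S^*$. The exterior power $\Lambda^k$ of a complex of vector bundles will mean the sign-isotypic summand of its $k$-th tensor power. This operation respects quasi-isomorphisms.

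\begin{lem}\label{lemext}
The induced morphism $Ru_*\Lambda^m\KK\ra Ru_*\det S^*$ is an isomorphism.
\end{lem}

\begin{proof}
By flat base change we may work on the total space of $\Lambda^2Q^*$. There $\KK$ is quasi-isomorphic to $[Q\ra A^*]$, which is an extension of $S^*$ by $\TT=[Q\ra Q^*]$. It suffices to show that $\Lambda^{m-k}S^*\otimes\Lambda^k\TT$ has no cohomology for $1\leq k\leq m$. We may assume that $Q$ has rank $2t>0$.

Put $R=\sym(\Lambda^2Q)$. The direct image of $\Lambda^k\TT$ on $Gr(m,A)$ is associated with a complex of $GL(Q)$-modules with terms
$$\sym^jQ\otimes\Lambda^{k-j}Q^*\otimes R .$$
It is the direct sum of its $\mathbb S_\delta Q^*$-isotypic parts, all of which have $\delta_1\leq1$. The parts with $\delta_1=1$ contribute nothing by \eqref{bott}, because the weight of $\Lambda^{m-k}S^*$ has $\gamma_m=0$.

We claim that the parts with $\delta_1\leq0$ are exact. The ring $R$ is the sum of the $\mathbb S_\nu Q$ for $\nu=(\nu_1,\nu_1,\dots,\nu_t,\nu_t)$ with $\nu_t\geq0$ (\cite{wey} Proposition 2.3.8). Inverting the pfaffian adds the summands with $\nu_t<0$. Written as $\mathbb S_\delta Q^*$, these have $\delta_1=\delta_2\geq1$. By Pieri's rule, every constituent of their tensor product with $\sym^jQ\otimes\Lambda^{k-j}Q^*$ has first entry at least $1$. So the parts with $\delta_1\leq0$ do not change when the pfaffian is inverted. After this inversion $\TT$ is contractible, which proves the claim.
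\end{proof}

\section{Proof of theorem 3}

Assume $p\geq\binom{d+2}{2}$, that is, $n_d\geq2d+1$. Note that $2d<g$.

An effective divisor $E$ on $C$ with $2\deg E<g$ imposes independent conditions on $|\omega\otimes\alpha|$. Otherwise we would have $h^0(\alpha(E))>0$, hence $h^0(\pi^*E)\geq2$, contrary to (G2).

Consider the map $\tC_d\ra\Sigma_d$ sending $D$ to $\cO(\sigma D-D)$. Outside the inverse image of $\Sigma_{d-2}$, the divisors $D$ and $\sigma D$ are disjoint. The map is injective there, since by (G2) a linear equivalence $\sigma D+D'\sim D+\sigma D'$ is an equality. It is an immersion there by the previous paragraph, applied to $E=Nm(D)$. So $\Sigma_d\setminus\Sigma_{d-2}$ is isomorphic to an open subset of $\tC_d$, and its conormal space at $D$ is $H^0(\omega\otimes\alpha(-Nm\,D))$.

\subsection{The translates of $\Xi$ containing $V_{d+2}$}

We work on the smooth irreducible variety $G_d$.

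\begin{lem}\label{lemline}
There is a line bundle $L$, algebraically equivalent to $\cO(\Xi)$, such that
$$u^*L\cong\det S^*\otimes\cO(\Delta),$$
and such that $\cO(\Xi_z)\cong L\otimes\cP_{c_1}\otimes\dots\otimes\cP_{c_d}$ whenever $z=i(c_1)+\dots+i(c_d)$.
\end{lem}

\begin{proof}
First let $D=c_1+\dots+c_d$ be general. The determinant of the evaluation $ev:S\ra\bigoplus\cP_{c_j}$ defines a divisor $\Delta_D$ on $G_d$. Outside $\Delta$, the complex $u^*\EE$ is locally $S\oplus S^*[-1]$. We compare $\lambda$ and $\lambda+z=\lambda(\sigma D-D)$ with their common subsheaf $\lambda(-D)$. This shows that, outside $\Delta$, the cohomology of $\lambda+z$ is locally computed by a block triangular map
$$S\oplus\lambda(\sigma D)|_{\sigma D}\lra\lambda|_D\oplus S^* .$$
Its diagonal blocks are $ev$ and, by Serre duality, the transpose of $ev$. Its determinant defines $2u^*\Xi_z$. So $u^*\Xi_z-\Delta_D$ is supported on $\Delta$.

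On a fibre $Gr(d,d+2)$, both $\cO(u^*\Xi_z-\Delta_D)$ and $\cO(\Delta)$ restrict to $\det S$. So every component of $\Delta$ occurs with coefficient $1$, and
$$u^*\big(\cO(\Xi_z)\otimes\cP_{c_1}^{-1}\otimes\dots\otimes\cP_{c_d}^{-1}\big)\cong\det S^*\otimes\cO(\Delta).$$
By continuity this holds for all $D$. The bundle in parentheses does not depend on $D$, because $u^*$ is injective on $\pic^0(P)$. We take it as $L$.
\end{proof}

Consider the equivalence $\Phi=L^{-1}\otimes\Psi$. It sends the structure sheaf of a point to an element of $\pic^0(P)$. Let $\rho:\tC^d\ra\Sigma_d$ be the sum map. By Lemma \ref{lemline} and the see-saw theorem, the tensor product of the $d$ pull-backs of $\cP$ differs from the pull-back of the kernel of $\Phi$ by a line bundle $\mathcal B$ on $\tC^d$. This bundle inherits a linearization for the symmetric group. The K\"unneth formula gives $\EE^{\otimes d}=\Phi(R\rho_*\mathcal B)$, so
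$$\Lambda^d\EE=\Phi(\cF),$$
where $\cF$ is the sign-isotypic summand of $R\rho_*\mathcal B$. Outside $\Sigma_{d-2}$, the map $\rho$ is the finite flat quotient by the symmetric group. So, outside $\Sigma_{d-2}$, the complex $\cF$ is a line bundle on $\Sigma_d$.

\begin{lem}\label{lembound}
Let $\xi$ be a finite subscheme of $P$ and put $U=\Phi(\cO_\xi)$. Then
$$h^0(G_d,\det S^*\otimes u^*U)\leq\dim\Hom(\cF,\cO_\xi).$$
\end{lem}

\begin{proof}
The bundle $U$ is an iterated extension of elements of $\pic^0(P)$. Since $\EE[1]\cong\EE^\vee$, we have
$$\Hom(\cF,\cO_\xi)=\Hom(\Lambda^d\EE,U)=H^0(\Lambda^d(\EE[1])\otimes U).$$
So it suffices to show that each of the morphisms
$$\Lambda^d(\EE[1])\lra Ru_*u^*\Lambda^d(\EE[1])\lra Ru_*\Lambda^d\KK\lra Ru_*\det S^*$$
has cone $\succeq1$.

The complex $\Lambda^b(\EE[1])$ is a summand of $\EE^{\otimes b}[b]$. By Proposition \ref{proplef}, the first cone is $\succeq n_d-d$. Next, $\KK$ is an extension of $S[2]$ by $u^*\EE[1]$. So the second cone is an iterated extension of the direct images of
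$$\Lambda^aS\,[2a]\otimes u^*\Lambda^{d-a}(\EE[1]),\qquad1\leq a\leq d .$$
By Proposition \ref{proplp}, each of these is $\succeq r$, where
$$r=(n_d-d+a)-2a-(d-a)=n_d-2d\geq1 .$$
The third cone is zero by Lemma \ref{lemext}.
\end{proof}

We can now prove part 1 of Theorem \ref{thm3}. Let $T_d$ be the scheme-theoretic intersection of the $\Xi_\lambda$ for $\lambda\in V_{d+2}$. It contains $\Sigma_d$ by \eqref{parity}, and $\Sigma_d$ contains $\Sigma_{d-2}$. It suffices to show that every finite subscheme $\xi\subset T_d$ supported at a point $z\notin\Sigma_{d-2}$ is contained in $\Sigma_d$.

The function $\theta_z$ does not vanish identically on $V_d$. This is clear for $d=1$, where $V_1=P_{odd}$, and for $d=2$, where $V_2=\Xi$ and $z\neq0$. For $d\geq3$ it holds by induction.

The restriction of $\mathrm{m}^*\theta$ to $\xi\times G_d$ is a section of $u^*(L\otimes U)$. It vanishes at every point of the reduced divisor $\Delta$, because $\xi\subset T_d$. By Lemma \ref{lemline} it gives a section of $\det S^*\otimes u^*U$. This section is non-zero modulo the maximal ideal of $\cO_\xi$, so it generates a free $\cO_\xi$-module. Lemma \ref{lembound} now gives
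$$\dim\cO_\xi\leq\dim\Hom(\cF,\cO_\xi).$$
The right-hand side is the dimension of the annihilator of $I_{\Sigma_d}$ in $\cO_\xi$. Hence $\xi\subset\Sigma_d$.

\subsection{The base locus of $\pp\Gamma_{\Sigma_d}$}

Assume now $g\geq\binom{d+2}{2}+2$. Then $n_{d+2}\geq1$, so $V_{d+2}$ is irreducible. For $\lambda\in V_{d+2}$, both $\theta_\lambda$ and $\theta_{-\lambda}$ vanish on $\Sigma_d$. So $\theta_\lambda\theta_{-\lambda}$ and the sections $W_v(\lambda)$ of \eqref{wronsk} belong to $\Gamma_{\Sigma_d}$.

If $\mu$ is a base point, then $V_{d+2}\subset\Xi_\mu\cup\Xi_{-\mu}$, so $V_{d+2}$ lies in one of these two divisors. By part 1, $\mu$ belongs to $\Sigma_d=-\Sigma_d$. This proves the set-theoretical statement.

Let $z=\cO(\sigma D-D)$ be a point of $\Sigma_d\setminus\Sigma_{d-2}$, and put $\ell_\lambda=d\theta_\lambda(z)$. By part 1, the forms $\ell_\lambda$ span the conormal space of $\Sigma_d$ at $z$ as $\lambda$ runs through any dense open subset of $V_{d+2}$. For general $\lambda$, the point $\lambda+z$ is thus a smooth point of $\Xi$. So $H^0(\lambda+z)=H^0(\lambda(-D))$ has dimension $2$, and the local model shows that $\ell_\lambda$ spans $\beta_\lambda(\Lambda^2H^0(\lambda(-D)))$. In the same way, $\ell_{-\lambda}$ spans $\beta_\lambda(\Lambda^2H^0(\lambda(-\sigma D)))$.

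Suppose that $\ell_\lambda$ and $\ell_{-\lambda}$ are proportional for general $\lambda$. By (G1) the two pencils coincide, so their sections vanish on $D+\sigma D$. Then $\ell_\lambda$ vanishes on $2Nm(D)$, and therefore
$$H^0(\omega\otimes\alpha(-Nm\,D))=H^0(\omega\otimes\alpha(-2Nm\,D)).$$
This is impossible: since $2d+2<g$, divisors of degree $d+1$ impose independent conditions on $|\omega\otimes\alpha|$.

So $\ell_\lambda$ and $\ell_{-\lambda}$ are independent for general $\lambda$. The differential of $W_v(\lambda)$ at $z$ is
$$\ell_{-\lambda}(v)\,\ell_\lambda-\ell_\lambda(v)\,\ell_{-\lambda},$$
which equals $\ell_\lambda$ for a suitable $v$. Hence the differentials of the elements of $\Gamma_{\Sigma_d}$ span the conormal space of $\Sigma_d$ at $z$. This completes the proof of Theorem \ref{thm3}. \qed

\end{document}
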